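\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Sp{\mathbb{S}}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\K{{\cal K}}
\def\Sh{{\cal S}}
\def\Fr{{\cal F}}
\def\Gen{{\cal L}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\centerline{\LARGE \bf Homogeneous Fragmentations of Convex Bodies:}
\vskip 2mm
\centerline{\LARGE \bf a Phase Transition for Shapes}
\vskip 15mm

\noindent{\bf Summary. }{\small We study fragmentations in which the type of a fragment is its actual shape. A convex body in $\R^d$ is cut repeatedly by hyperplanes with random directions and random volume fractions, possibly at an infinite rate. We prove that the shapes stay non-degenerate if and only if the directions, weighted by the entropy of the cuts, satisfy the strict subspace concentration inequality. In all cases we compute the exponential rates at which the $d$ axes of a typical fragment shrink; they are the slopes of an explicit concave polygon. Under a regularity assumption, we deduce Kolmogorov's log-normal law jointly with a universal limit shape, and a necessary and sufficient condition for the existence of Cowan's self-similar tessellations of the whole space.}
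\vskip 3mm
\noindent{\bf Key words.} {\small Fragmentation, convex body, intrinsic volume, subspace concentration, random tessellation.}
\vskip 3mm
\noindent{\bf A.M.S. Classification.} {\tt 60J80, 60D05, 52A22}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The classical theory of fragmentation, from Kolmogorov's log-normal law \cite{Ko} to the monograph \cite{RFC}, records only the sizes of the pieces. In order to account for their shapes, Bertoin \cite{Be} gave each fragment a type in a finite set. He showed that, when the types communicate, their distribution reaches an equilibrium which is independent of the Gaussian fluctuations of the logarithms of the masses. The theory was developed further by Stephenson \cite{St}, and by Duchamps \cite{Du} for real-valued marks. However, a solid that breaks along random planes takes a continuum of shapes, and these do not form a compact set: the pieces may turn into flakes or needles. One must then ask whether there is any equilibrium at all.

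We shall answer this question, in every dimension, for the following mechanism. A fragment is a convex body. It is cut by a hyperplane, and the direction of the hyperplane and the fraction of the volume left on each side are drawn regardless of the fragment. The basic example is a crack through a uniform point with an independent random direction. The volumes then form an ordinary fragmentation, and the whole difficulty lies in the geometry. Rules which apportion the volume in this way were introduced by Cowan \cite{Co} in a bounded window.

For cuts parallel to the faces of a box, the logarithms of the sides form a branching random walk, which was analyzed by Cesana and Hambly \cite{CH}. Shapes are also well understood for the STIT tessellations of Nagel and Weiss \cite{NW}. There, directions are biased by the width of the cell, so that a long cell tends to be cut across; Mart\'{\i}nez and Nagel \cite{MN} construct related axis-parallel models with other splitting rates. Schreiber and Th\"ale \cite{ST} point out that Cowan's work leaves open the existence and uniqueness of tessellations of the whole space. They construct these for isometry invariant rules with a rate given by the mean width, under the hypothesis that a certain Markov chain of shapes has a unique invariant law. We know of no earlier criterion that decides whether shapes degenerate for general directions.

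The first part of this work (Sections 2 and 3) provides such a criterion. Let $\eta$ be the measure on the unit sphere which gives the rate of cuts with a given normal, each cut being weighted by its entropy, and let $m$ be its total mass. The shapes of volume-typical fragments are tight {\it if and only if}
\begin{equation}\label{SC}
\eta(L)<\frac{\dim L}{d}\,m\qquad\hbox{for every linear subspace $L$ with } 0<\dim L<d
\end{equation}
(Theorem \ref{T2}). Whether or not \eqref{SC} holds, the $d$ axes of a typical fragment decay exponentially, at rates equal to the slopes of the least concave majorant of $j\mapsto\max_{\dim L=j}\eta(L)$ (Theorem \ref{T1}). For instance, a crystal that cleaves along the three face directions of a cube, with equal frequencies, ends up in degenerate pieces. One that cleaves along the four face directions of an octahedron does not. Fragments are allowed to split immediately, and nothing is assumed about the directions. The second part (Section 4) deals with finite rates and volume fractions that have a density. It gives the geometric version of Corollary 1 in \cite{Be}, and it shows that \eqref{SC} is necessary and sufficient for the existence of the self-similar tessellation of $\R^d$ when the splitting rate is a positive power of the volume.

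Inequality \eqref{SC} is the strict form of the subspace concentration condition, which characterizes the cone-volume measures of symmetric convex bodies (B\"or\"oczky {\it et al.} \cite{BLYZ}). The polygon above is an analog of that of Harder and Narasimhan. Informally, very thin cuts act like an anisotropic Gauss curvature flow, for which Andrews \cite{An} found degenerate pinching in the planar crystalline case. We shall not use these results. Our argument rests on the additivity of intrinsic volumes, and on a way of combining $d-1$ Lyapunov functions which is borrowed from Eskin and Margulis \cite{EM}. Throughout, fragments are weighted by their volume; we do not treat the statistics obtained by counting the fragments of a homogeneous fragmentation.

\section{The structure of convex fragmentations}

In this section we define the process and identify the law of its tagged fragment. We fix $d\geq2$. The letters $c$ and $C$ stand for positive finite constants which may change from line to line.

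\subsection{Cuts and dislocation measures}

Let $\K$ be the space of convex bodies in $\R^d$, that is, of compact convex sets with non-empty interior. We write $|K|$ for the volume and $\Sp$ for the unit sphere. We endow $\K$ with the Hausdorff distance, which induces the same topology as the volume of the symmetric difference \cite{SW}. For $u\in\Sp$ and $y\in]0,1[$, set
$$K^{u,y}=\{x\in K:\langle x,u\rangle\leq q\},\qquad\hbox{where $q$ is chosen so that } |K^{u,y}|=y|K|\,.$$
The {\it cut} $(u,y)$ splits $K$ into $K^{u,y}$ and $K^{-u,1-y}$.

\begin{definition}\label{D1}
A {\bf dislocation measure} is a non-zero measure $\nu$ on $\Sp\times]0,1[$ which is invariant under $\iota:(u,y)\mapsto(-u,1-y)$, and such that for some $p_0\in]0,1[$,
\begin{equation}\label{int}
\int y^{1-p_0}(1-y)\,\nu(\dd u,\dd y)<\infty\,.
\end{equation}
\end{definition}

A fragment $K$ will produce the piece $K^{u,y}$ at rate $\nu(\dd u,\dd y)$, so each split is counted twice by $\nu$. For example, if $\varphi$ is a symmetric probability on $\Sp$, then $\nu=2\varphi(\dd u)\dd y$ describes cracks at rate $1$ through a uniform point, with normal distributed as $\varphi$.

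When $\nu$ is infinite, we have to compose infinitely many cuts. The following estimate, in the spirit of Crandall and Tartar \cite{CT}, makes this possible.

\begin{lemma}\label{L1}
For all $K,G\in\K$, we have $|K^{u,y}\triangle G^{u,y}|\leq(2-y)|K\triangle G|$.
\end{lemma}

\proof By symmetry, suppose that the level $q$ for $K$ is not larger than that for $G$. Then $K^{u,y}\setminus G^{u,y}\subseteq K\setminus G$, and so
$$|K^{u,y}\triangle G^{u,y}|\leq 2|K\setminus G|+y(|G|-|K|)=|K\triangle G|-(1-y)(|G|-|K|)\,.$$
It remains to note that $|K|-|G|\leq|K\triangle G|$. \QED

\subsection{Poissonian construction}

Consider a countable family $(t_i,u_i,y_i)$ of cuts at distinct positive times, such that $s_t=\sum_{t_i\leq t}(1-y_i)<\infty$ for every $t$. For a finite set $I$ of indices, let $K_I(t)$ be obtained from $K$ by applying in chronological order the maps $G\mapsto G^{u_i,y_i}$ with $i\in I$ and $t_i\leq t$. An additional cut $i$ removes a volume at most $(1-y_i)|K|$. By Lemma \ref{L1}, the later cuts multiply this discrepancy by at most $\e^{s_t}$. Hence for $I\subseteq I'$,
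\begin{equation}\label{cauchy}
|K_I(t)\triangle K_{I'}(t)|\leq|K|\,\e^{s_t}\sum_{i\in I'\setminus I,\ t_i\leq t}(1-y_i)\,.
\end{equation}
As $I$ exhausts the indices, $K_I(t)$ thus converges to a convex body $K(t)$ with volume $|K|\prod_{t_i\leq t}y_i>0$. By Lemma \ref{L1} again, $K(t)$ is obtained from $K(s)$ by the cuts in $]s,t]$, and $K(t_i)=K(t_i-)^{u_i,y_i}$. We say that $K(\cdot)$ is {\it driven} by the family of cuts.

Let $\nu^+$ coincide with $\nu$ on $\{y>1/2\}$ and with $\nu/2$ on $\{y=1/2\}$, and vanish elsewhere. Then $\nu$ is the sum of $\nu^+$ and of its image by $\iota$, and $\int(1-y)\,\dd\nu^+<\infty$. A {\it line} started from a body $G$ at time $s$ is the process $G(\cdot)$ driven by a Poisson measure on $]s,\infty[\times\Sp\times]0,1[$ with intensity $\dd t\otimes\nu^+$. Each atom $(t,u,y)$ detaches the chip $G(t-)^{-u,1-y}$, from which we start an independent line at time $t$, and so on.

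We begin with one line from $K$ at time $0$, and write $\Fr(t)$ for the family of the bodies carried at time $t$ by all the lines started so far. We call $\Fr$ the {\it homogeneous fragmentation} of $K$ with dislocation measure $\nu$. The members of $\Fr(t)$ have disjoint interiors. By the independence properties of Poisson measures, they evolve after time $t$ as independent fragmentations.

\subsection{Distribution of the tagged fragment}

Let $X$ be uniform in $K$ and independent of $\Fr$, and put $\nu^*(\dd u,\dd y)=y\,\nu(\dd u,\dd y)$. Note from \eqref{int} that
\begin{equation}\label{int2}
\int(y^{-p_0}-1)\,\dd\nu^*<\infty\,.
\end{equation}

\begin{proposition}\label{P1}
Almost surely, $X$ belongs at every time $t$ to a fragment $K_t\in\Fr(t)$. The process $(K_t)$ is driven by a Poisson measure with intensity $\dd t\otimes\nu^*$. In particular, for measurable $f\geq0$,
\begin{equation}\label{m21}
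\E\Big(\sum_{G\in\Fr(t)}|G|f(G)\Big)=|K|\,\E(f(K_t))\,.
\end{equation}
\end{proposition}

\proof Condition on the atoms of the first line. The point $X$ is still in that line at time $t$ with probability $\prod_{t_i\leq t}y_i$. It falls in the $i$-th chip with probability $(1-y_i)\prod_{t_j<t_i}y_j$, and is then uniform in that chip. We get the same probabilities if we mark the atoms independently, with probabilities $1-y_i$, and let $X$ leave at the first marked one.

Unmarked and marked atoms form independent Poisson measures with rates $y\nu^+$ and $(1-y)\nu^+$, and the second rate is finite. At a marked atom $(u,y)$, the fragment of $X$ undergoes the cut $\iota(u,y)$ and a fresh line begins. So $X$ changes line finitely often in bounded time, and its cuts form a Poisson measure whose rate is the sum of $y\nu^+$ and of the image of $(1-y)\nu^+$ by $\iota$. This sum is $\nu^*$. \QED

\medskip
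From now on, $(t_i,u_i,y_i)$ denote the atoms which drive $(K_t)$. The process $S_t=\ln(|K|/|K_t|)$ is a subordinator, with mean and variance per unit time
$$m=\int\ln(1/y)\,\dd\nu^*\,,\qquad\sigma^2=\int(\ln y)^2\,\dd\nu^*\,.$$
Both are positive and finite. When $\nu$ is finite, $(K_t)$ is a jump process with generator
$$\Gen f(K)=\int\big(f(K^{u,y})-f(K)\big)\,\nu^*(\dd u,\dd y)\,.$$
In general, let $\nu_n$ be the restriction of $\nu$ to $\{1/n\leq y\leq1-1/n\}$. This is a finite and $\iota$-invariant measure. By \eqref{cauchy}, the body driven by the corresponding atoms converges to $K_t$ a.s.\ as $n\to\infty$.

\section{The shape of the tagged fragment}

We now come to the main results. They are expressed in terms of the {\it entropy measure}
$$\eta(A)=\int_{A\times]0,1[}\ln(1/y)\,\nu^*(\dd u,\dd y)\,,\qquad A\subseteq\Sp\,,$$
whose total mass is $m$. For a linear subspace $L$ we write $\eta(L)=\eta(L\cap\Sp)$, and we say that $\nu$ is {\it well spread} if \eqref{SC} holds. In the example $\nu=2\varphi(\dd u)\dd y$, we have $\eta=\varphi/2$. Set
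$$\psi(j)=\sup\{\eta(L):\dim L=j\}\,,\qquad j=0,\ldots,d\,,$$
let $\hat\psi$ be the least concave majorant of $\psi$, and define
$$b_k=m-\hat\psi(d-k)\,,\qquad\lambda_k=b_k-b_{k-1}\,,\qquad\kappa=\max_{0<j<d}\big(\psi(j)-\hat\psi(j)\big)\leq0\,.$$
The sequence $(b_k)$ is convex and non-decreasing, with $b_0=0$ and $b_d=m$.

For every $\varepsilon>0$ there is $\delta>0$ such that, for all subspaces $L$,
\begin{equation}\label{unif}
\eta(\{u:{\rm dist}(u,L)\leq\delta\})\leq\psi(\dim L)+\varepsilon\,.
\end{equation}
Indeed, otherwise there would be counterexamples $L_n$ with $\delta_n\to0$ that converge to some $L$. Every neighborhood of $L$, and hence $L$ itself, would then have mass at least $\psi(\dim L)+\varepsilon$. The same argument shows that the supremum defining $\psi(j)$ is attained. So when $\nu$ is well spread, we have $\hat\psi(j)=jm/d$, $b_k=km/d$ and $\kappa<0$.

\subsection{Background on intrinsic volumes}

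We refer to \cite{Sc} for the following facts. The intrinsic volumes $V_0=1,V_1,\ldots,V_d=|\cdot|$ of compact convex sets are continuous, increasing for inclusion and invariant under isometries. The functional $V_k$ is homogeneous of degree $k$, and equals the $k$-dimensional volume on $k$-dimensional sets. If $H$ is the hyperplane of the cut $(u,y)$, then
\begin{equation}\label{val}
V_k(K^{u,y})+V_k(K^{-u,1-y})=V_k(K)+V_k(K\cap H)\,.
\end{equation}

Let $a_1(K)\geq\cdots\geq a_d(K)$ be the semi-axes of the largest ellipsoid contained in $K$. By John's theorem, the dilate of this ellipsoid by the factor $d$ about its center contains $K$. Comparison with boxes gives, with constants depending only on $d$,
\begin{equation}\label{john}
c\,a_1\cdots a_k\leq V_k(K)\leq C\,a_1\cdots a_k\,.
\end{equation}
We call $\rho(K)=a_1/a_d$ the {\it elongation} of $K$. For $0<k<d$, the {\it $k$-th gap}
$$\gamma_k(K)=\frac{V_k(K)^2}{V_{k-1}(K)V_{k+1}(K)}$$
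is comparable to $a_k/a_{k+1}$.

Write $P_L$ for the orthogonal projection on a subspace $L$ of dimension $j$. The Cauchy--Binet formula, applied to the ellipsoid, gives
\begin{equation}\label{CB}
V_j(P_LK)^2\geq c\sum_{\#I=j}c_I^2\prod_{i\in I}a_i^2\geq c\,(a_{d-j+1}\cdots a_d)^2\,.
\end{equation}
Here $c_I$ is the determinant of the projection on $L$ of the span of the axes with index in $I$, and $\sum_Ic_I^2=1$.

The {\it shape} $\hat K$ of $K$ is its image by the translation and dilation which bring the centroid to $0$ and the volume to $1$. The space $\Sh$ of shapes is locally compact. A subset of $\Sh$ is relatively compact if and only if $\rho$ is bounded on it.

The last term in \eqref{val} is negligible when the $k$-th gap is large, unless the cut is nearly parallel to the $k$ long axes.

\begin{lemma}\label{L2}
Let $0<k<d$, and let $L$ be the span of the $d-k$ shortest axes of $K$. For every hyperplane $H$ with unit normal $u\notin L$ that meets the interior of $K$,
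$$\frac{V_k(K\cap H)}{V_k(K)}\leq\frac{C}{\gamma_k(K)\,{\rm dist}(u,L)}\,,$$
where $C$ depends only on $d$.
\end{lemma}

\proof The width $w$ of $K$ in the direction $u$ is at least that of its ellipsoid, so $w\geq2a_k\,{\rm dist}(u,L)$. By \eqref{john} in $H$, the section $K\cap H$ contains a $k$-dimensional ellipsoid $A$ with $V_k(A)\geq cV_k(K\cap H)$. Some point of $K$ is at distance at least $w/2$ from $H$. The cone with this apex and base $A$ lies in $K$, whence
$$\frac{w\,V_k(A)}{2(k+1)}\leq V_{k+1}(K)\leq Ca_{k+1}V_k(K)\,.$$
The claim follows. \QED

\subsection{Two moment estimates}

Our first estimate says that the cuts with normal in $L$ shrink the projection on $L$ at least as fast as they shrink the volume. Put
$$R^L_t=\prod_{t_i\leq t,\ u_i\in L}y_i\,.$$
The law of large numbers gives $-t^{-1}\ln R^L_t\to\eta(L)$ a.s.

\begin{lemma}\label{L3}
For every subspace $L$ of dimension $j\geq1$, the process $N_t=V_j(P_LK_t)/R^L_t$ is a supermartingale.
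\end{lemma}

\proof Suppose first that $\nu$ is finite. A cut with $u\notin L$ can only decrease $N$. When the current body is $G$, the cuts with $u\in L$ give $N$ the drift
$$\frac1{R^L_t}\int_{\{u\in L\}}\big(V_j(P_LG^{u,y})-yV_j(P_LG)\big)\,\nu(\dd u,\dd y)\,.$$
For $u\in L$, the sets $P_LG^{u,y}$ and $P_LG^{-u,1-y}$ tile $P_LG$. The integrand thus changes sign under $\iota$, and the integral vanishes. So $N$ is a non-negative local supermartingale, and $\E(N_t)\leq N_0$. This inequality extends to every $\nu$ by using $\nu_n$ and Fatou's lemma. We conclude with the Markov property. \QED

\medskip
The second estimate is the key to this work. Define
$$M_k(K)=V_k(K)\,|K|^{-b_k/m}\,,\qquad\hbox{so that }M_0=M_d=1\,.$$

\begin{proposition}\label{P2}
For every $\varepsilon>0$, there are $p\in]0,p_0[$ and $\omega>1$ such that the function
$$F=\sum_{k=0}^{d-1}\big(\omega^{-k(d-k)}M_k\big)^p$$
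satisfies
\begin{equation}\label{drift}
\Gen F(K)\leq p(\kappa+6\varepsilon)F(K)+p|\kappa|\qquad\hbox{whenever }|K|\leq1\,.
\end{equation}
Here $\Gen$ is the generator associated with $\nu_n$ for any large enough $n$, or with $\nu$ if $\nu$ is finite. Consequently, for every $\nu$ and $|K|\leq1$,
\begin{equation}\label{mom}
\E(F(K_t))\leq\e^{p(\kappa+6\varepsilon)t}F(K)+p|\kappa|\int_0^t\e^{p(\kappa+6\varepsilon)s}\,\dd s\,.
\end{equation}
\end{proposition}

\proof We first bound the drift of $M_k^p$ when the $k$-th gap is large. We then show that the other terms of $F$ are negligible.

Choose $\delta\in]0,1/2[$ such that \eqref{unif} holds and the integral of $\ln(1/y)$ against $\nu^*$ over $\{y\notin[\delta,1-\delta]\}$ is at most $\varepsilon$. We take $n\geq1/\delta$. Fix $K$ and $0<k<d$, let $L$ be as in Lemma \ref{L2}, and set
$$A=\{(u,y):\delta\leq y\leq1-\delta,\ {\rm dist}(u,L)>\delta\}\,.$$
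This set is $\iota$-invariant, its $\nu$-mass is bounded independently of $K$, and
\begin{equation}\label{massA}
\int_A\ln(1/y)\,\dd\nu^*\geq m-\psi(d-k)-2\varepsilon\,.
\end{equation}

Write $\beta=b_k/m\in[0,1]$ and $z=V_k(K^{u,y})/V_k(K)\leq1$. The cut $(u,y)$ multiplies $M_k^p$ by $z^py^{-p\beta}$. Outside $A$ we bound this factor by $y^{-p\beta}$. On $A$ we use the inequality of arithmetic and geometric means:
$$z^py^{-p\beta}=(z/y)^p\big(y^{p(1-\beta)/(1-p)}\big)^{1-p}\leq p\,\frac zy+(1-p)\,y^{p(1-\beta)/(1-p)}\,.$$
Since $y^{-p\beta}-1\geq0$, we obtain for each of the generators under consideration
$$\frac{\Gen M_k^p}{pM_k^p}\leq\int_A(z-y)\,\dd\nu+\int_A\frac{1-p}{p}\big(y^{p(1-\beta)/(1-p)}-1\big)\dd\nu^*+\int_{A^c}\frac{y^{-p\beta}-1}{p}\,\dd\nu^*\,.$$
As $p\to0$, the last two integrands converge to $-(1-\beta)\ln(1/y)$ and $\beta\ln(1/y)$, respectively. By \eqref{int2} and dominated convergence, this holds in $L^1(\nu^*)$. Fix $p$ so that both errors in $L^1(\nu^*)$ are at most $\varepsilon$, for every $k$; this choice does not depend on $K$. By \eqref{massA}, the sum of the last two integrals is then at most
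$$\beta m-\int_A\ln(1/y)\,\dd\nu^*+2\varepsilon\leq\psi(d-k)-\hat\psi(d-k)+4\varepsilon\leq\kappa+4\varepsilon\,.$$
For the first integral, the invariance under $\iota$, \eqref{val} and Lemma \ref{L2} give
$$\int_A(z-y)\,\dd\nu=\frac12\int_A\frac{V_k(K\cap H)}{V_k(K)}\,\dd\nu\leq\frac{C\nu(A)}{\delta\,\gamma_k(K)}\,.$$
Hence there is $\Gamma<\infty$ such that
\begin{equation}\label{big}
\Gen M_k^p(K)\leq p(\kappa+5\varepsilon)M_k^p(K)\qquad\hbox{whenever }\gamma_k(K)\geq\Gamma\,.
\end{equation}
In all cases we have $\Gen M_k^p\leq DM_k^p$, with $D=\int(y^{-p}-1)\,\dd\nu^*$.

Now put $F_k=(\omega^{-k(d-k)}M_k)^p$, and suppose that $\gamma_k(K)<\Gamma$ and $|K|\leq1$. By the convexity of $(b_k)$,
$$\frac{M_k^2}{M_{k-1}M_{k+1}}=\gamma_k(K)\,|K|^{(b_{k-1}+b_{k+1}-2b_k)/m}\leq\Gamma\,.$$
The second difference of $k\mapsto k(d-k)$ equals $-2$, and $F_i\leq F$ for $0\leq i\leq d$. Therefore
$$F_k\leq(\Gamma/\omega^2)^{p/2}\sqrt{F_{k-1}F_{k+1}}\leq(\Gamma/\omega^2)^{p/2}F\,.$$
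We use this bound for the indices with a small gap and \eqref{big} for the others. This yields
$$\Gen F\leq p(\kappa+5\varepsilon)(F-1)+d\,(D+p|\kappa|)(\Gamma/\omega^2)^{p/2}F\,.$$
Taking $\omega$ so large that the last term is at most $p\varepsilon F$, we get \eqref{drift}.

For a finite measure, \eqref{mom} follows from \eqref{drift} by Dynkin's formula, stopped after finitely many jumps, and Fatou's lemma. A second application of Fatou's lemma lets $n\to\infty$. \QED

\subsection{Rates of decay of the axes}

The two estimates match, and they determine all the exponential rates.

\begin{theorem}\label{T1}
For every dislocation measure and every initial body, almost surely,
$$\lim_{t\to\infty}t^{-1}\ln a_k(K_t)=-\lambda_k\,,\qquad k=1,\ldots,d\,.$$
Further, if $0<j<d$ and $\lambda_{d-j}<\lambda_{d-j+1}$, then the span of the $j$ shortest axes of $K_t$ converges a.s.\ to the unique $j$-dimensional subspace $L$ with $\eta(L)=\psi(j)$.
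\end{theorem}

By Fubini's theorem, the same holds a.s.\ for the fragment containing $x$, for Lebesgue-almost every $x\in K$.

\medskip
\proof We may assume that $|K|=1$. By \eqref{mom}, Markov's inequality and the Borel--Cantelli lemma, $M_k(K_n)\leq\e^{7\varepsilon n}$ for all large integers $n$, a.s. Since $S_t/t\to m$ and $V_k(K_t)$ is non-increasing, \eqref{john} gives
\begin{equation}\label{up}
\limsup_{t\to\infty}t^{-1}\ln(a_1\cdots a_k)(K_t)\leq-b_k\,.
\end{equation}

Next, put $f_t(j)=-t^{-1}\ln(a_{d-j+1}\cdots a_d)(K_t)$ and $f_t(0)=0$. Choose $L$ of dimension $j$ with $\eta(L)=\psi(j)$. The non-negative supermartingale $(N_n)$ of Lemma \ref{L3} is a.s.\ bounded, so
\begin{equation}\label{proj}
V_j(P_LK_t)\leq\exp(-t\psi(j)+o(t))\,.
\end{equation}
Thus $\liminf f_t(j)\geq\psi(j)$, by \eqref{CB}. Each $f_t$ is concave in $j$, because the axes are ranked. Hence $\liminf f_t$ is concave too, and $\liminf f_t\geq\hat\psi$. As $f_t(d)\to m$, we get
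$$\liminf_{t\to\infty}t^{-1}\ln(a_1\cdots a_k)(K_t)=\liminf_{t\to\infty}\big(f_t(d-k)-f_t(d)\big)\geq-b_k\,.$$
Together with \eqref{up}, this proves the first claim.

If $\lambda_{d-j}<\lambda_{d-j+1}$, then $j$ is a vertex of the polygon $\hat\psi$, and so $\hat\psi(j)=\psi(j)$. Let $I_0=\{d-j+1,\ldots,d\}$. For $I\neq I_0$ of size $j$, the first claim shows that
$$\prod_{i\in I}a_i(K_t)\geq\exp\big(-t\psi(j)+t(\lambda_{d-j+1}-\lambda_{d-j})+o(t)\big)\,.$$
By \eqref{CB} and \eqref{proj}, $c_I\to0$. Thus $c_{I_0}^2\to1$, which means that the span of the $j$ shortest axes converges to $L$. In particular $L$ is unique. \QED

\medskip
To give an example, take $d=3$, and suppose that $\eta$ is a mixture of the uniform measure and of a singular part of relative weight $w$. If this part sits on one pair $\pm u$ and $w>1/3$, then $\lambda_1=\lambda_2=(1-w)m/2<\lambda_3=wm$, and the fragments are flakes. If it is uniform on a great circle and $w>2/3$, then $\lambda_1=(1-w)m<\lambda_2=\lambda_3=wm/2$, and they are needles.

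\subsection{The phase transition}

Equality of all the rates $\lambda_k$ is not enough to keep the shapes in a compact set. The exact condition is the strict inequality \eqref{SC}.

\begin{theorem}\label{T2}
Let $\nu$ be any dislocation measure.

\noindent{\rm(i)} If $\nu$ is well spread, there is $q>0$ such that, for every initial body,
$$\sup_{t\geq0}\E\Big(\sum_{G\in\Fr(t)}|G|\,\rho(G)^q\Big)<\infty\,.$$

\noindent{\rm(ii)} If $\nu$ is not well spread, then for every initial body and every function $h(t)=o(\sqrt t)$,
$$\liminf_{t\to\infty}\P\big(\ln\rho(K_t)\geq h(t)\big)\geq1/2\,.$$
If moreover $\nu$ is finite, then $\rho(K_t)\to\infty$ in probability.

\noindent In particular, the family $(\hat K_t)_{t\geq0}$ is tight in $\Sh$ if and only if $\nu$ is well spread.
\end{theorem}

\proof We may assume that $|K|=1$.

(i) Choose $\varepsilon$ with $\kappa+6\varepsilon<0$. Then $\E(F(K_t))$ is bounded, by \eqref{mom}. Since $b_k=km/d$, the function $F$ depends only on the shape, and \eqref{john} gives $F\geq cM_1^p\geq c\rho^{p/d}$. We conclude with \eqref{m21}.

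(ii) Take $L$ of dimension $0<j<d$ with $\eta(L)\geq jm/d$, and consider
$$W_t=-\ln R^L_t-\frac jd\,S_t=\sum_{t_i\leq t}\Big({\bf 1}_{\{u_i\in L\}}-\frac jd\Big)\ln(1/y_i)\,.$$
This L\'evy process has a non-negative mean and a finite, positive variance. From \eqref{john} and \eqref{CB},
$$N_t\e^{-W_t}=V_j(P_LK_t)\,|K_t|^{-j/d}\geq c\,\rho(K_t)^{-j}\,,$$
that is,
\begin{equation}\label{low}
j\ln\rho(K_t)\geq W_t-\ln N_t-C\,.
\end{equation}
As $\E(N_t)\leq N_0$, the first assertion follows from the central limit theorem for $W$.

Now let $\nu$ be finite, and let $Q$ be the transition kernel on $\Sh$ of one cut drawn from the normalized measure $\nu^*$. By Lemma \ref{L1}, $Q$ preserves bounded continuous functions. The law $\mu_t$ of $\hat K_t$ is a mixture of the laws $\mu_0Q^n$ with Poisson weights, so $\mu_tQ-\mu_t\to0$ in total variation.

Suppose that $\rho(K_t)$ does not tend to infinity in probability. Then $\mu_t$ converges vaguely to a non-zero measure $\mu$ along some sequence $t\to\infty$. Along that sequence, for $f\geq0$ continuous with compact support,
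$$\mu(Qf)\leq\liminf\mu_t(Qf)=\mu(f)\,.$$
So $\mu Q\leq\mu$, and equality holds because the total masses agree. If we draw the initial body from the normalized measure $\mu$, the law of $\rho(K_t)$ does not depend on $t$. By Fatou's lemma, this contradicts the first assertion. \QED

\section{Limit shapes}

We turn to convergence in law. Throughout this section we assume that
\begin{equation}\label{D}
\nu\hbox{ is finite}\quad\hbox{and}\quad\nu(\dd u,\dd y)\geq\varphi(\dd u)\,g(y)\,\dd y\,.
\end{equation}
Here $\varphi$ is a symmetric measure on $\Sp$ which is not carried by a linear hyperplane, and $g$ is continuous and positive on $]0,1[$. The measure $\varphi$ may be discrete.

We also consider the fragmentation with {\it index} $\alpha\geq0$, in which a fragment $G$ splits according to $|G|^\alpha\nu$. Its tagged fragment jumps according to $|G|^\alpha\nu^*$. We write $K^\circ$ for the translate of $K$ with centroid $0$, and $\K^\circ$ for the space of such bodies.

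\subsection{Loss of memory of the initial body}

We shall use Harris' theorem in the following form \cite{HM}. Let $P$ be a Markov kernel, and let $U\geq0$ be a function with $PU\leq\theta U+C$ for some $\theta<1$. Suppose that for every $r$, the laws $P(x,\cdot)$ with $U(x)\leq r$ dominate a common non-zero measure. Then $P$ has a unique invariant probability, and its distance in total variation to $P^n(x,\cdot)$ is at most $C(1+U(x))\e^{-cn}$. If $P$ is the time-one kernel of a semigroup, this probability is invariant under the whole semigroup by uniqueness, and the bound extends to real times.

\begin{lemma}\label{L4}
Fix $\alpha\geq0$, $\tau>0$ and a compact set ${\cal C}\subset\K^\circ$. The laws of $K^\circ_\tau$, for initial bodies $K\in{\cal C}$, dominate a common non-zero measure.
\end{lemma}

\proof The bodies in ${\cal C}$ are uniformly bounded and contain a common open ball $B$ centered at $0$. Take a basis $v_1,\ldots,v_d$ in the support of $\varphi$, with dual basis $v_1^*,\ldots,v_d^*$, and put $v_{d+i}=-v_i$ and $v^*_{d+i}=-v^*_i$. Choose $h>0$ so that $\{x:\langle x,v_i\rangle\leq4h\hbox{ for }i\leq2d\}\subset B$. By continuity, there are neighborhoods $U_i$ of $v_i$ and a radius $r>0$ such that the following holds for all $u_i\in U_i$ and $q_i\in[h,2h]$.

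\noindent$\bullet$ The polytope $\Pi=\{x:\langle x,u_i\rangle\leq q_i\hbox{ for }i\leq2d\}$ lies in $B$ and contains the ball of radius $r$ around $0$.

\noindent$\bullet$ The ball of radius $r$ around $3hv_i^*$ lies in $B$. On it, $\langle x,u_i\rangle>q_i$, and $\langle x,u_l\rangle\leq q_l$ for $l\neq i$.

Intersect $K$ successively with the $2d$ half-spaces that define $\Pi$. Just before the $i$-th step, the body contains both balls, and the $i$-th hyperplane separates them. So the fraction $y$ which is kept stays bounded away from $0$ and $1$. By convexity the section contains a $(d-1)$-dimensional ball of radius $r$, so $\dd y/\dd q_i\geq c$. By \eqref{D}, the rate of this cut is therefore at least $c\,\varphi(\dd u_i)\dd q_i$, while the total jump rate is bounded above.

It follows that the law of the cuts in $[0,\tau]$ dominates a constant multiple of the law of exactly $2d$ cuts with parameters drawn from the product of the measures $\varphi(\dd u_i)\dd q_i$ on $U_i\times[h,2h]$. The outcome of these cuts is $\Pi$, whatever $K\in{\cal C}$. \QED

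\subsection{Asymptotic behavior of the empirical measure}

Here $\alpha=0$. The next statement is Kolmogorov's law with the shapes included.

\begin{theorem}\label{T3}
Assume \eqref{D}. If $\nu$ is well spread, there is a probability $\pi$ on $\Sh$, carried by polytopes and independent of the initial body $K$, to which the law of $\hat K_t$ converges exponentially fast in total variation. Further, for every bounded continuous $f:\R\times\Sh\to\R$,
$$\lim_{t\to\infty}\sum_{G\in\Fr(t)}\frac{|G|}{|K|}\,f\Big(\frac{\ln|G|+mt}{\sqrt t},\hat G\Big)=\int_{\Sh}\E\big(f({\cal N}(0,\sigma^2),G)\big)\,\pi(\dd G)\qquad\hbox{in }L^2\,,$$
where ${\cal N}(0,\sigma^2)$ is a centered Gaussian variable with variance $\sigma^2$.

If $\nu$ is not well spread, the total volume of the fragments whose shape lies in any given compact set tends to $0$ in $L^2$.
\end{theorem}

\proof The last assertion follows from Theorem \ref{T2}(ii) and \eqref{m21}. Let $\nu$ be well spread, and take $F$ as in the proof of Theorem \ref{T2}(i). Its sublevel sets in $\Sh$ are compact. Thus \eqref{mom} and Lemma \ref{L4} allow us to apply Harris' theorem, which gives $\pi$. Starting from a polytope, we see that $\pi$ is carried by polytopes.

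Put $t'=t-t^{1/4}$. Then $(S_t-S_{t'})/\sqrt t\to0$ in $L^1$. Given the past up to time $t'$, the law of $\hat K_t$ is within $CF(K_{t'})\exp(-ct^{1/4})$ of $\pi$, and this bound tends to $0$ in $L^1$. By the central limit theorem for $S$, the pair $((\ln|K_t|+mt)/\sqrt t,\hat K_t)$ converges in law to ${\cal N}(0,\sigma^2)\otimes\pi$. By \eqref{m21}, the mean of the sum in the statement converges to the announced limit $\ell$, for every initial body.

Now fix $s$ and condition on $\Fr(s)$. The sum can be written as $\sum_{G\in\Fr(s)}Y_G(t)|G|/|K|$. The variables $Y_G(t)$ are conditionally independent and bounded by $\|f\|_\infty$. Their conditional means tend to $\ell$, since a shift of time by $s$ does not affect the limit above. The upper limit of the squared $L^2$ distance to $\ell$ is thus at most
$$\|f\|_\infty^2\,\E\Big(\sum_{G\in\Fr(s)}|G|^2/|K|^2\Big)=\|f\|_\infty^2\,\E(\e^{-S_s})\,,$$
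which tends to $0$ as $s\to\infty$. \QED

\subsection{Connexion with tessellations of the whole space}

Finally, let $\alpha>0$ and $\chi=1/(\alpha d)$. When $\alpha=1$ and $\nu=2\varphi(\dd u)\dd y$, nuclei fall as a Poisson rain, and each of them cracks the cell in which it lands.

\begin{definition}\label{D2}
A {\bf self-similar Cowan tessellation} with characteristics $(\alpha,\nu)$ is a process $(Y_t)_{t>0}$ of locally finite tessellations of $\R^d$ by convex bodies such that:

\noindent{\rm(a)} its law is invariant under translations;

\noindent{\rm(b)} given the past up to any time $s>0$, the cells of $Y_s$ evolve as independent fragmentations with index $\alpha$ and dislocation measure $\nu$;

\noindent{\rm(c)} for every $r>0$, $(r^\chi Y_{rt})_{t>0}$ has the same law as $(Y_t)_{t>0}$.
\end{definition}

By the {\it trace} of such a process on a ball, we mean the family of the cracks in that ball, marked with their birth times.

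\begin{theorem}\label{T4}
Assume \eqref{D}. A self-similar Cowan tessellation exists if and only if $\nu$ is well spread, and its law is then unique. In that case, let $\Fr$ be the fragmentation with index $\alpha$ of any convex body $K$, and let $X$ be uniform in $K$. As $r\to\infty$, the trace on any ball of
$$Y^{(r)}_t=r^\chi(\Fr(rt)-X)\,,\qquad t>0\,,$$
converges in total variation to that of $Y$.
\end{theorem}

\proof Suppose that $\nu$ is well spread, and let $(K_t)$ be the tagged fragment with index $\alpha$. The process $\Xi_s=\e^{\chi s}K^\circ_{\e^s}$ is a time-homogeneous Markov process on $\K^\circ$. It dilates at rate $\chi$, so that its volume $v$ grows at rate $1/\alpha$, and it jumps according to $v^\alpha\nu^*$.

The function $F\geq1$ of the preceding proof satisfies $\Gen F\leq-cF+C$ and $F(G^{u,y})\leq y^{-p}F(G)$. For $\epsilon\in]0,\alpha]$ small enough, \eqref{int2} then gives
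$$\int\big(y^{-\epsilon}F(G^{u,y})-F(G)\big)\dd\nu^*\leq\Gen F(G)+F(G)\int y^{-p}(y^{-\epsilon}-1)\,\dd\nu^*\leq C\,.$$
Put $U=Fv^{-\epsilon}+v^\alpha$. The generator ${\cal A}$ of $\Xi$ satisfies
$${\cal A}U\leq-\frac\epsilon\alpha Fv^{-\epsilon}+v^\alpha+Cv^{\alpha-\epsilon}-v^{2\alpha}\int(1-y^\alpha)\,\dd\nu^*\leq-\frac\epsilon\alpha U+C'\,.$$
The sublevel sets of $U$ are compact in $\K^\circ$. By Dynkin's formula, Lemma \ref{L4} and Harris' theorem, $t^\chi K^\circ_t$ converges in total variation to a law $\pi_\alpha$ that does not depend on $K$. Given $K_t$, the point $X$ is uniform in $K_t$. Hence $t^\chi(K_t-X)$ converges in total variation to a body $Z$, obtained from a sample of $\pi_\alpha$ by moving a uniform point to the origin.

By scaling, $Y^{(r)}$ is a fragmentation of $r^\chi(K-X)$. Fix a ball $B$ and a time $s>0$. The cell of $Y^{(r)}_s$ containing the origin converges in total variation to $s^{-\chi}Z$. When this cell contains $B$ in its interior, no crack meets $B$ up to time $s$. The trace on $B$ is then produced by fragmenting that cell, a procedure which does not depend on $r$. As $s\to0$, the probability that $s^{-\chi}Z$ contains $B$ in its interior tends to $1$. The laws of the traces on $B$ therefore form a Cauchy family in total variation.

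Their limits are consistent in $B$, and define a process $Y$ with locally finitely many cracks at each time. Property (c) is immediate. Property (a) holds because a shift of $X$ by $O(r^{-\chi})$ changes its law by $o(1)$ in total variation. The cell of the origin at time $t$ is distributed as $t^{-\chi}Z$. By (a), the cell of every rational point, and hence every cell, is a convex body. Finally, the cells of $Y_s$ that meet $B$ lie in a large ball with probability close to $1$. So the branching property passes to the limit in total variation, which gives (b).

Conversely, let $Y$ be any self-similar Cowan tessellation, and let $Z_t$ be the cell of the origin. By (a), the origin is uniform in $Z_t$ given $Z_t^\circ$. By (b), $(Z^\circ_t)_{t\geq1}$ then evolves as the centered tagged fragment with index $\alpha$. By (c), the law of $t^\chi Z_t^\circ$ does not depend on $t$. If $\nu$ is well spread, this law must be $\pi_\alpha$. Then $Z_s$ is distributed as $s^{-\chi}Z$, and the argument above identifies the traces of $Y$. This proves uniqueness.

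It remains to rule out existence when $\nu$ is not well spread. The tagged fragment with index $\alpha$ can be realized as $K_{T(t)}$, where $(K_s)$ is now the homogeneous one and $T$ is the inverse of $s\mapsto\int_0^s|K_r|^{-\alpha}\dd r$. Since $S_s/s\to m$, we have $T(t)/\ln t\to1/(\alpha m)$ a.s. Take $W$ and $N$ as in \eqref{low}. By Anscombe's central limit theorem for random times,
$$\big(W_{T(t)}-T(t)\E(W_1)\big)/\sqrt{\ln t}$$
converges in law to a non-degenerate centered Gaussian variable. Moreover $\E(W_1)\geq0$, and $\sup_sN_s<\infty$ a.s.\ by Lemma \ref{L3}. So \eqref{low} gives
$$\liminf_{t\to\infty}\P(\rho(K_{T(t)})>x)\geq1/2$$
for every $x$ and every initial body. By Fatou's lemma, the law of $\rho(Z_t)$ cannot be independent of $t$. \QED

\medskip
In particular, Poisson nuclei with cracks parallel to the coordinate hyperplanes, chosen with fixed probabilities, never generate a self-similar tessellation of $\R^d$. They do as soon as the cracks take $d+1$ equally likely directions, any $d$ of which are linearly independent.

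\end{document}
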